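\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}

\title{The Betti numbers of a large Springer fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
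Divided by their sum, the Betti numbers of a Springer fiber of type $A$ form a probability distribution. We find all of its scaling limits, assuming nothing about the Jordan type except that the variance diverges. The limit is Gaussian exactly when no pair of Jordan blocks fluctuates on the scale of the whole. In general it is built from an explicit family of laws which contains the exponential and Rayleigh distributions. Every limit is log-concave. This answers asymptotically, for all Jordan types at once, the question of whether these Betti numbers are log-concave. The exact question remains open in type $A$, and we show that in type $B$ its answer is no. The proofs realize the distribution as the number of overtakings among independent death processes in continuous time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\la=(\la_1\ge\dots\ge\la_k\ge1)$ be a partition of $n$. The Springer fiber $\cB_\la$ is the variety of complete flags in $\C^n$ preserved by a nilpotent matrix with Jordan blocks of sizes $\la_i$. It has dimension $\sn(\la)=\sum_i(i-1)\la_i$ and no odd cohomology, and its Betti numbers $b_d=\dim H^{2d}(\cB_\la)$ add up to $n!/\prod_i\la_i!$. The aim of this paper is to describe the shape of the sequence $(b_d)$ when $\cB_\la$ is large.

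There are many exact formulas for these numbers, for example those of Hotta-Springer \cite{HS}, Garsia-Procesi \cite{GP} and Fresse \cite{Fre}, but they say little about the shape. Fresse-Mansour-Melnikov \cite{FMM} proved unimodality for the types $(a,b)$, $(a,b,1)$, $(a,1^b)$ and $(2,2,1^b)$. Precup-Tymoczko \cite[Question 7.1]{PT} record it as known for two rows and for two columns, and ask about three rows. Gui \cite{Gui} asks for an equivariant statement which would give log-concavity for every $\la$.

From another direction, Hausel and Rodriguez-Villegas \cite[\S1.4]{HRV} asked how the Betti numbers of a semiprojective hyperk\"ahler variety behave beyond the range governed by the hard Lefschetz theorem. In several families of large examples they found normal, Gumbel and Airy shapes. The Slodowy varieties belong to this class and retract onto Springer fibers, and we answer the asymptotic question for all of those of type $A$. For the flag variety $\cB_{(1^n)}$ the answer is the classical central limit theorem for inversions of a permutation. The closest general results we know concern different statistics: Canfield-Janson-Zeilberger \cite{CJZ} treat inversions of words, Billey-Konvalinka-Swanson \cite{BKS} treat the major index of standard tableaux, and Burrull-Gui-Hu \cite{BGH} prove asymptotic log-concavity for dilated Bruhat intervals. The first two rest on product formulas, which are not available here.

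\begin{defi}\label{def:X}
For $\la$ with $k\ge2$ parts, let $X_\la$ be the random variable with
\[
\Pr(X_\la=e)=\frac{b_{\sn(\la)-e}}{\sum_d b_d}.
\]
Write $\sigma_\la^2$ for its variance and $X^*_\la=(X_\la-\E X_\la)/\sigma_\la$. For real random variables, $D(X,Y)=\sup_x|\Pr(X\le x)-\Pr(Y\le x)|$.
\end{defi}

The limits are built from random variables $Y_{\delta,\kappa}$ which depend on a vector $\delta_1\ge\dots\ge\delta_r$ and a number $\kappa\ge0$. Their laws are given by an explicit integral in Definition \ref{def:Y}. Let $\cY$ be the set of laws obtained by adding finitely many independent variables of this kind and normalizing the sum to have mean $0$ and variance $1$.

\begin{thm}\label{thm:main}
For any sequence of partitions with $\sigma_\la\to\infty$,
\begin{equation}\label{eq:main}
\inf_{Y\in\cY}D(X_\la^*,Y)\to0 .
\end{equation}
The limits in distribution of $X_\la^*$ along such sequences are exactly the laws in the weak closure $\overline\cY$, and each of them has a log-concave density. In particular, for every $\eps>0$ there is a $C$ such that whenever $\sigma_\la\ge C$, some log-concave sequence $(a_d)_{d\in\Z}$ without internal zeros satisfies
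\begin{equation}\label{eq:approx}
\Big|\sum_{d\le d'}(b_d-a_d)\Big|\le\eps\sum_d b_d\qquad\text{for all }d'.
\end{equation}
\end{thm}

In the simplest case $r=2$,
\begin{equation}\label{eq:r=2}
\Pr(Y_{\delta,\kappa}>y)=e^{-(\delta_1-\delta_2)y-\kappa y^2}\qquad(y\ge0),
\end{equation}
which interpolates between the exponential and Rayleigh laws. Sums of many such variables are nearly Gaussian, and our second result says exactly when this limit occurs. Put
\[
\sm_\la=1+\max_{i<k}\frac{\la_{i+1}}{\la_i-\la_{i+1}+\sqrt{\la_{i+1}}}.
\]

\begin{thm}\label{thm:clt}
Along a sequence of partitions, $X_\la^*$ converges to a standard Gaussian if and only if $\sm_\la/\sigma_\la\to0$. This holds in particular if $k^3/(\la_2\log^3(2\la_2))\to\infty$.
\end{thm}

Proposition \ref{prop:moments} gives $\sigma_\la$ as an explicit finite sum. Lemmas \ref{lem:two} and \ref{lem:V1} show that $\sigma_\la\to\infty$ as soon as $\sum_{i<j}\la_j/(\la_i-\la_j+\sqrt{\la_j})\to\infty$.

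\begin{rmk}
Theorem \ref{thm:main} controls partial sums of Betti numbers. It does not prove that the sequence $(b_d)$ itself is log-concave or unimodal, and we leave that open. The hypothesis $\sigma_\la\to\infty$ cannot be weakened to $n\to\infty$ without facing that question, since $X_{(M,\la_1,\dots,\la_k)}$ converges in distribution to $X_\la$ as $M\to\infty$. Outside type $A$, exact log-concavity is false. Proposition \ref{prop:B} gives an infinite family of counterexamples, starting with a Springer fiber for $\mathfrak{so}_{13}$ whose Betti numbers begin $1,6,20,69$.
\end{rmk}

The main difficulty is uniformity, because $\la$ may have any number of rows, clustered on any number of scales. We run Fresse's tableau model in continuous time, where the rows become independent and $X_\la$ is the number of times that they overtake one another. Passing to continuous time is a standard device; Van Peski \cite{VP} uses it for the related growth process of Jordan types of triangular matrices. Here it yields an exact formula for $\sigma_\la^2$ as an integral of squares. The terms inside the squares have both signs and can largely cancel, and the core of the proof is a lower bound which survives the cancellation (Lemma \ref{lem:V2}). That bound controls the high cumulants, so Janson's criterion \cite{Jan} shows that everything except a few small groups of rows is Gaussian. The small groups are computed from an exact formula. Their limits are log-concave by Okounkov's method \cite{Ok}, applied to Brylinski's filtration \cite{Bry}.

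\section{Background on Springer fibers and Kostka polynomials}\label{sec:background}

A \emph{row-standard tableau} of shape $\la$ is a filling by $1,\dots,n$ which increases along rows. Rows $i<j$ are \emph{reversed} in column $c\le\la_j$ if row $i$ has the larger entry in that column. By convention they are not reversed in column $\la_j+1$. An \emph{inversion} is a triple $(i,j,c)$ with $c\le\la_j$ such that rows $i<j$ are reversed in exactly one of the columns $c$ and $c+1$.

\begin{prop}[\cite{Fre}]\label{prop:fresse}
The number of row-standard tableaux of shape $\la$ with $e$ inversions is $b_{\sn(\la)-e}$.
\end{prop}

We also use a second description. Let $K_{\nu\la}(q)$ be the Kostka-Foulkes polynomial, and let $f^\nu$ be the number of standard tableaux of shape $\nu$. By \cite{HS,GP},
\begin{equation}\label{eq:kostka}
\sum_e b_{\sn(\la)-e}\,q^e=\sum_\nu f^\nu K_{\nu\la}(q).
\end{equation}
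The polynomial $K_{\nu\la}$ has nonnegative coefficients and degree at most $\sn(\la)$. It is nonzero exactly when $\nu$ dominates $\la$, and then $\nu$ has at most $k$ parts. We call the vectors $\alpha=e_i-e_j\in\Z^k$, $i<j$, \emph{positive roots}, and put $\rho=(k-1,\dots,1,0)$. By \cite[III.2, III.6]{Mac},
\begin{align}
\sum_\nu K_{\nu\la}(q)s_\nu&=\prod_{\alpha}\frac{1-R_\alpha}{1-qR_\alpha}\,h_\la,\label{eq:raising}\\
K_{\nu\la}(q)&=\sum_{w\in S_k}\operatorname{sgn}(w)\,\mathcal P_q(w(\nu+\rho)-\la-\rho).\label{eq:lusztig}
\end{align}
Here $R_\alpha$ adds $\alpha$ to the index of $h$, and $[q^e]\mathcal P_q(\beta)$ counts multisets of $e$ positive roots with sum $\beta$. Formula \eqref{eq:lusztig} shows that $K_{\nu\la}$ is unchanged when the same integer is added to all $k$ parts of $\nu$ and $\la$. It also shows that
\begin{equation}\label{eq:support}
[q^e]K_{\nu\la}\ne0\quad\Longrightarrow\quad\nu_k\ge\la_k-e .
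\end{equation}

\begin{prop}[\cite{Bry,JLZ}]\label{prop:bry}
Let $V_\nu(\la)$ be the $\la$-weight space of the irreducible $\mathrm{GL}_k$-module $V_\nu$. Put $E=\sum_iE_{i,i+1}$ and $F_e=V_\nu(\la)\cap\ker E^{e+1}$. Then $[q^e]K_{\nu\la}=\dim F_e/F_{e-1}$.
\end{prop}

\begin{prop}[{\cite{Ok}, \cite[\S1]{KK}}]\label{prop:KK}
Let $\Gamma_N\subset\Z^d$, $N\ge1$, be nonempty sets with $\Gamma_N+\Gamma_{N'}\subset\Gamma_{N+N'}$ and $\bigcup_N\Gamma_N/N$ bounded. Then the uniform probability measure on $\Gamma_N/N$ converges weakly to the uniform probability measure on the closed convex hull of $\bigcup_N\Gamma_N/N$.
\end{prop}

We use the term \emph{log-concave measure} in the sense of Pr\'ekopa and Borell. The class contains the uniform measures on convex bodies. It is closed under linear images, convolution, multiplication by log-concave functions and weak limits.

\begin{prop}[{\cite[Theorem 1]{Jan}}]\label{prop:janson}
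Suppose a sequence of random variables has mean $0$ and variance $1$, and that for some $p_0$ its $p$th cumulants tend to $0$ for every $p\ge p_0$. Then it converges to a standard Gaussian.
\end{prop}

Throughout, $c$ and $C$ denote positive constants which may change from line to line. They are absolute unless we say otherwise, and $x\asymp y$ means $cy\le x\le Cy$.

\section{Exact formulas}\label{sec:exact}

In this section we define the limit laws and derive two exact formulas for $X_\la$, one algebraic (Proposition \ref{prop:moments}) and one probabilistic (Proposition \ref{prop:variance}). We end with the example in type $B$.

\subsection{The limit laws.} Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$.

\begin{defi}\label{def:Y}
Let $r\ge2$, $\delta_1\ge\dots\ge\delta_r$ and $\kappa\ge0$. Call $(\delta,\kappa)$ \emph{admissible} if $\kappa>0$ or the $\delta_i$ are distinct. In that case define $Y_{\delta,\kappa}$ by
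\begin{equation}\label{eq:Y}
\E f(Y_{\delta,\kappa})=\int_{\R_{\ge0}^{\binom r2}}f\Big(\sum_\alpha t_\alpha\Big)\,\Delta(\delta+\kappa\beta)\,e^{-\langle\delta,\beta\rangle-\kappa|\beta|^2/2}\prod_\alpha dt_\alpha,
\qquad\beta=\sum_\alpha t_\alpha\alpha,
\end{equation}
where $\alpha$ runs over the positive roots in $\Z^r$.
\end{defi}

The weight in \eqref{eq:Y} may change sign, but Proposition \ref{prop:cluster} shows that the formula defines a probability law. This law has a density on $[0,\infty)$ and depends only on $\kappa$ and the differences $\delta_i-\delta_j$. For $\kappa=0$ it is the law of a sum of independent exponential variables with rates $\delta_i-\delta_j$, $i<j$.

\subsection{Moments.} For $\beta\in\Z^k$ put $M(\beta)=\prod_i\la_i!/(\la_i+\beta_i)!$, which is read as $0$ if some $\la_i+\beta_i$ is negative.

\begin{prop}\label{prop:moments}
For $p\ge1$,
\begin{equation}\label{eq:moments}
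\E\binom{X_\la}{p}=\sum_{\{\alpha_1,\dots,\alpha_p\}}\ \sum_{t_1,\dots,t_p\ge1}M(t_1\alpha_1+\dots+t_p\alpha_p),
\end{equation}
where the outer sum is over multisets of $p$ positive roots.
\end{prop}

\begin{proof}
The homomorphism $h_j\mapsto1/j!$ sends $s_\nu$ to $f^\nu/n!$. Applying it to \eqref{eq:raising} and using \eqref{eq:kostka} gives
\[
\E q^{X_\la}=\Big(\prod_\alpha\frac{1-R_\alpha}{1-qR_\alpha}M\Big)(0),\qquad(R_\alpha M)(\beta)=M(\beta+\alpha),
\]
with finitely many nonzero terms. Now expand $\frac{1-R}{1-qR}=\sum_{p\ge0}(q-1)^p\big(\frac R{1-R}\big)^p$ and take the coefficient of $(q-1)^p$.
\end{proof}

For $a\ge b\ge0$ put
\[
m(a,b)=\E X_{(a,b)},\qquad\phi(a,b)=\E\binom{X_{(a,b)}+1}2,
\]
with $X_{(a,0)}=0$.

\begin{lemma}\label{lem:two}
Let $a\ge b\ge1$, $m=m(a,b)$ and $\phi=\phi(a,b)$. Then
\begin{gather}
m(1+m)/2\le\phi\le m(1+m)\le\min\big(b,\ ab/(a-b)^2\big),\label{eq:phi}\\
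m\le\frac b{a-b},\qquad\frac1m\asymp\frac ab-1+\frac1{\sqrt b},\qquad\min(1,m)\asymp\frac ba,\label{eq:m}\\
\|X_{(a,b)}\|_p\le C_p(m+m^{1/p}).\label{eq:Lp}
\end{gather}
Moreover $\phi(a,a)=a/2$, $m(a,b-1)=m-\phi/b$, and $m(a-1,b)=m+\phi/a$ if $a>b$.
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, $\Pr(X_{(a,b)}\ge t)=p_t:=\frac{a!\,b!}{(a+t)!(b-t)!}$. Hence $m=\sum_{t\ge1}p_t$ and $\phi=\sum_ttp_t$. The ratios $p_t/p_{t-1}=(b-t+1)/(a+t)$ decrease, so $p_{t+t'}\le p_tp_{t'}$ and $\E\binom{X_{(a,b)}}p\le m^p$. This gives \eqref{eq:Lp} and $\phi\le m+m^2$. Jensen's inequality gives $\phi\ge(m+m^2)/2$.

Summing $(a+t)p_t=(b-t+1)p_{t-1}$ over $t\ge1$ yields $(a-b)m+2\phi=b$. Thus $\phi(a,a)=a/2$ and
\[
(a-b)m+m(1+m)\le b\le(a-b)m+2m(1+m),
\]
from which \eqref{eq:m} and the rest of \eqref{eq:phi} follow. Finally, lowering $b$ by one multiplies $p_t$ by $1-t/b$, and lowering $a$ by one multiplies it by $1+t/a$.
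\end{proof}

\subsection{Independent rows.} Give the boxes of $\la$ independent exponential lifetimes of mean $1$. Let $\omega_i$ be the set of lifetimes in row $i$. Let $L_i(\tau)$ be the number of them exceeding $\tau$, a binomial variable with parameters $\la_i$ and $e^{-\tau}$.

We rank the rows at each time. At time $0$, row $i$ is \emph{ahead} of row $j$ if $i<j$. Afterwards, two rows exchange places exactly when the one ahead becomes strictly shorter than the other. This is always a total order, along which the lengths weakly decrease. Let $X_{ij}=X_{ji}$ be the total number of exchanges between rows $i$ and $j$. It is a function of $\omega_i$ and $\omega_j$ alone.

\begin{prop}\label{prop:rows}
For any set $A$ of rows, $X_A:=\sum_{i<j\in A}X_{ij}$ has the law of $X_{(\la_i)_{i\in A}}$.
\end{prop}

\begin{proof}
It suffices to take for $A$ the set of all rows. Arrange each row so that its boxes die from right to left, and number all boxes in order of decreasing lifetime. The result is a uniformly random row-standard tableau. Rows $i<j$ are reversed in column $c$ if and only if row $i$ loses its box in that column first.

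The two rows can exchange places only at the first of the two deaths in some column. Just after that death, the row which suffered it is behind. So an exchange occurs in column $c$ if and only if $(i,j,c)$ is an inversion, and Proposition \ref{prop:fresse} applies.
\end{proof}

From now on $X=X_\la=\sum_{i<j}X_{ij}$, $\sigma=\sigma_\la$ and $m_{ij}=\E X_{ij}$. By \eqref{eq:m}, $1+\max m_{ij}\asymp\sm_\la$. If row $i$ is ahead of row $j$ at time $\tau$, put
\[
\psi_{ij}(\tau)=-\psi_{ji}(\tau)=\phi(L_i(\tau),L_j(\tau)),\qquad\text{and let}\quad G_i(\tau)=\sum_{j\ne i}\psi_{ij}(\tau).
\]
Note that $G_i=0$ when $L_i=0$.

\begin{prop}\label{prop:variance}
For $i<j$ we have $\E|\psi_{ij}(\tau)|\le\phi(\la_i,\la_j)$. Moreover
\begin{equation}\label{eq:variance}
\sigma^2=\int_0^\infty\E\sum_{i:\,L_i(\tau)>0}\frac{G_i(\tau)^2}{L_i(\tau)}\,d\tau .
\end{equation}
\end{prop}

\begin{proof}
Condition on the history up to time $\tau$, and suppose that rows $i$ and $j$ have lengths $a\ge b$ in their current order. The number of their future exchanges has the law of $X_{(a,b)}$ and is at most $X_{ij}$. This gives the first claim.

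The Doob martingale of $X_{ij}$ is the number of past exchanges plus $m(a,b)$. By Lemma \ref{lem:two} it jumps by $-\phi(a,b)/b$ when the row behind loses a box, and by $\phi(a,b)/a$ when the row ahead does. The latter also holds when $a=b$, since then an exchange occurs and the jump is $1-\phi(a,a)/a=1/2$. So the Doob martingale of $X$ jumps by $G_i/L_i$ when row $i$ loses a box. This happens at rate $L_i$, and \eqref{eq:variance} is the expected quadratic variation.
\end{proof}

\subsection{An example in type $B$.} The recursion below is a special case of known ones, see Kim \cite{Kim}. We derive it directly.

\begin{prop}\label{prop:B}
For every $a\ge3$, the Betti numbers of the Springer fiber of Jordan type $(2a+1,1^6)$ in $\mathfrak{so}_{2a+7}$ satisfy $b_2^2<b_1b_3$.
\end{prop}

\begin{proof}
Work over $\F_q$ with $q$ odd. Let a skew-adjoint operator act on an orthogonal sum $V'\oplus U$, by a single nilpotent block of size $2a+1$ on $V'$ and by zero on a split space $U$ of dimension $2j$. Let $P_{a,j}$ be the number of stable complete isotropic flags. The space $U$ contains $Q_j=(q^j-1)(q^{j-1}+1)/(q-1)$ isotropic lines. We have $P_{a,0}=1$ and $P_{0,j}=\frac12(1+q^j)Q_1\cdots Q_j$.

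For $a,j\ge1$ the kernel is $\langle v\rangle\oplus U$, where $v$ spans its radical. If the line $\ell$ of the flag is $\langle v\rangle$, then $\ell^\perp/\ell$ has parameters $(a-1,j)$. Each of the other $qQ_j$ isotropic lines in the kernel lies in a complement of $v$ isometric to $U$, and gives parameters $(a,j-1)$. Hence $P_{a,j}=P_{a-1,j}+qQ_jP_{a,j-1}$, and by Pascal's rule
\[
P_{a,j}=\frac{Q_1\cdots Q_j}2\left(\sum_{i=0}^j\binom{a-1+i}iq^i+\binom{a+j}jq^j\right).
\]
The complex Springer fiber has an affine paving \cite{DLP}, so by Katz's theorem \cite{Katz} this is its Poincar\'e polynomial. For $j=3$ we read off
\[
b_1=a+3,\qquad b_2=\frac{a^2+7a+10}2,\qquad b_3=\frac{a^3+9a^2+26a+21}3 .
\]
Therefore $12(b_1b_3-b_2^2)=a^4+6a^3+5a^2-24a-48$, which is positive for $a\ge3$.
\end{proof}

\section{Passing to the limit}\label{sec:limit}

Theorems \ref{thm:main} and \ref{thm:clt} will be deduced at the end of this section, chiefly from the following statement about convergent sequences.

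\begin{thm}\label{thm:subseq}
Suppose $\sigma_\la\to\infty$ and $X_\la^*\to Z$ in distribution along a sequence of partitions. Then the law of $Z$ lies in $\overline\cY$. If also $\liminf\sm_\la/\sigma_\la>0$, then $Z$ is not a standard Gaussian.
\end{thm}

We first treat a fixed number of nearly equal rows. We then bound the variance from below, use this to settle the Gaussian case, and finally split a general partition into pieces of these two kinds.

\subsection{A fixed number of rows.}

\begin{prop}\label{prop:cluster}
Let $(\delta,\kappa)$ be admissible. Consider partitions with $r$ parts and numbers $s\to\infty$ such that $s^2/\la_r\to\kappa$ and $s\log(\la_i/\la_j)\to\delta_i-\delta_j$. Then $X_\la/s\to Y_{\delta,\kappa}$ in distribution and in all moments.
\end{prop}

\begin{proof}
Constants in this proof depend on $(\delta,\kappa)$. Extend $M$ by the Gamma function to real $\beta$ with all $\beta_i>-\la_i-1$, and by $0$ elsewhere. Then $M$ is log-concave and $M(0)=1$. By Stirling's formula,
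\[
M(s\beta)\to g(\beta):=e^{-\langle\delta,\beta\rangle-\kappa|\beta|^2/2}
\]
locally uniformly on the hyperplane $\sum\beta_i=0$. Admissibility gives $g<1$ on the unit vectors of the cone spanned by the positive roots. By log-concavity, $g(\beta)$ and eventually $M(s\beta)$ are at most $Ce^{-c|\beta|}$ on this cone. Also $|\sum_l t_l\alpha_l|\ge c\sum_l t_l$ for $t_l\ge0$. So the Riemann sums in \eqref{eq:moments} converge:
\begin{equation}\label{eq:limmom}
\frac{\E(X_\la/s)^p}{p!}\to\sum_{\{\alpha_1,\dots,\alpha_p\}}\int_{\R_{\ge0}^p}g(t_1\alpha_1+\dots+t_p\alpha_p)\,dt\le C^p .
\end{equation}
Hence $X_\la/s$ converges to a law with these moments and an exponential tail.

To identify this law, note that the weight in \eqref{eq:Y} is $\prod_\alpha(-\partial/\partial t_\alpha)\,g(\beta)$. This is immediate for $\kappa=0$. For $\kappa>0$, the derivative is $g$ times an antisymmetric polynomial in $\delta+\kappa\beta$ with leading part $\Delta$, and such a polynomial equals $\Delta$. Take $f(y)=y^p/p!$ in \eqref{eq:Y}, expand by the multinomial theorem, and integrate by parts once in each $t_\alpha$. The result is the limit in \eqref{eq:limmom}, and it is $1$ for $p=0$. A signed measure with exponential tails is determined by its moments, so the proof is complete.
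\end{proof}

\begin{lemma}\label{lem:okounkov}
Let $\eta$ be a partition with $r$ parts. Let $\pi_N$ be the probability measure which gives the point $(\nu/N,e/N)$ mass proportional to $[q^e]K_{\nu,N\eta}$. Then $\pi_N$ converges weakly to a log-concave measure whose support contains that of $\pi_1$.
\end{lemma}

\begin{proof}
Realize $V_\nu$ as the span of the products of top-justified minors, of sizes $\nu'_1,\nu'_2,\dots$, of a generic $r\times r$ matrix. Its elements are polynomials of degree $|\nu|$. We have $V_\nu V_{\nu'}\subset V_{\nu+\nu'}$ for any two partitions $\nu,\nu'$, and $E$ acts as a derivation. Put
\[
A(\nu,N,e)=E^e\big(V_\nu(N\eta)\cap\ker E^{e+1}\big).
\]
By Proposition \ref{prop:bry} this space has dimension $[q^e]K_{\nu,N\eta}$. Suppose $E^{e+1}v=E^{e'+1}v'=0$. Then by the Leibniz rule $E^{e+e'+1}(vv')=0$ and $E^{e+e'}(vv')=\binom{e+e'}e(E^ev)(E^{e'}v')$. Therefore
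\[
A(\nu,N,e)\,A(\nu',N',e')\subset A(\nu+\nu',N+N',e+e').
\]

Fix a monomial order. Let $\Gamma_N$ be the set of triples $(\nu,e,z)$ such that $z$ is the leading exponent of a nonzero element of $A(\nu,N,e)$. These sets satisfy the hypotheses of Proposition \ref{prop:KK}, and exactly $\dim A(\nu,N,e)$ triples lie over $(\nu,e)$. So $\pi_N$ converges to a linear image of the uniform measure on a convex body containing $\Gamma_1$.
\end{proof}

\begin{prop}\label{prop:lc}
The law of $Y_{\delta,\kappa}$ is log-concave.
\end{prop}

\begin{proof}
For $\kappa=0$ it is a convolution of exponential laws, so let $\kappa>0$. The law is continuous in $\delta$, and $Y_{t\delta,t^2\kappa}$ has the law of $Y_{\delta,\kappa}/t$. We may therefore assume that $\mu=\delta/\kappa$ is an integer vector with $\mu_r=0$. Put $T=\lfloor N^2/\kappa\rfloor$ and $\la=T\one+N\mu$, where $\one=(1,\dots,1)$. By Proposition \ref{prop:cluster}, $X_\la/N\to Y_{\delta,\kappa}$.

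By \eqref{eq:kostka}, $X_\la$ is the second coordinate of a random pair $(\nu,e)$ with weights $f^\nu[q^e]K_{\nu\la}$. Put $u=(\nu-T\one)/N$, so that $\sum u_i=\sum\mu_i$. Fix an integer $R\ge r$ and condition on $u_r\ge-R$, which confines $u$ to a compact set. On that set $K_{\nu\la}=K_{N(u+R\one),N(\mu+R\one)}$. The formula $f^\nu=n!\,\Delta(\nu+\rho)/\prod_i(\nu_i+\rho_i)!$ and Stirling's formula give, uniformly,
\[
f^\nu=C_N\big(\Delta(u)e^{-\kappa|u|^2/2}+o(1)\big),
\]
with $C_N$ independent of $u$. The function $\Delta(u)e^{-\kappa|u|^2/2}$ is continuous and log-concave on $\{u_1\ge\dots\ge u_r\}$.

Apply Lemma \ref{lem:okounkov} with $\eta=\mu+R\one$. Our function is not identically zero on the support of the limit, because $\eta+(r-1,r-3,\dots,1-r)$ dominates $\eta$ and has distinct parts. Hence the conditional law of $X_\la/N$ converges to a log-concave law.

By \eqref{eq:support}, $\Pr(u_r<-R)\le\Pr(X_\la>RN)=O(1/R)$ uniformly in $N$. Letting $R\to\infty$ exhibits $Y_{\delta,\kappa}$ as a weak limit of log-concave laws.
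\end{proof}

\subsection{Lower bounds on the variance.}

\begin{lemma}\label{lem:V1}
For every $\la$, we have $\sigma^2\ge c\sum_{i<j}m_{ij}(1+m_{ij})$.
\end{lemma}

\begin{proof}
Given $\omega_i$, the variables $\psi_{ij}(\tau)$, $j\ne i$, are independent. So \eqref{eq:variance} gives
\[
\sigma^2\ge\sum_{i<j}\int_0^\infty\E\left[\frac{\Var(\psi_{ij}\mid\omega_i)}{L_i};\ L_i>0\right]d\tau .
\]
Fix $i<j$, and put $a=\la_i$, $b=\la_j$ and $T=\min(a,a^2/(a-b)^2)\ge1$. By \eqref{eq:phi}, $m_{ij}(1+m_{ij})\le Tb/a$. The times $\tau$ for which $\mu:=ae^{-\tau}\in[T/4,T/2]$ form an interval of length $\log2$, on which $e^{-\tau}\le1/2$. We show that the integrand is at least $cTb/a$ there. Let $T_0$ be a large absolute constant.

Suppose $T\le T_0$. Then $\Pr(L_i=1)\ge c$, $\Pr(L_j=0)\ge c$ and $\Pr(L_j=1)\ge cb/a$. When $L_i=1$, the last two events give $\psi_{ij}=0$ and $|\psi_{ij}|=1/2$ respectively. So the integrand is at least $cb/a$.

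Suppose $T>T_0$. Then $|\E L_j-\mu|\le\sqrt T/2$ and $T/16\le\Var L_j\le T/2$. By the Berry-Esseen theorem, $L_j-\mu$ lies in each of $[2\sqrt T,3\sqrt T]$ and $[-3\sqrt T,-2\sqrt T]$ with probability at least $c$. By Chebyshev's inequality, $|L_i-\mu|\le\sqrt T$ with probability at least $1/2$. When this holds, \eqref{eq:phi} and \eqref{eq:m} give $\psi_{ij}\le-cT$ on the first event and $\psi_{ij}\ge cT$ on the second. Since then $L_i\le T$, the integrand is at least $cT$.
\end{proof}

For $r$ rows of length $h^2$, Lemma \ref{lem:V1} gives $\sigma^2\ge cr^2h^2$. To prove a central limit theorem we need a power of $r$ greater than $2$, whatever other rows are present.

Put $x_i=\log\la_i$. A \emph{cluster of scale} $h\ge1$ is a set $I$ of at least two rows such that $\la_i\ge h^2$ and $|x_i-x_j|\le1/h$ for all $i,j\in I$. By \eqref{eq:m}, $m_{ij}\ge ch$ within such a cluster. Let $W$ be the maximum of $|I|^{5/4}h$ over all clusters and their scales, or $W=1$ if there is no cluster. Note that every interval of length $1$ contains at most $W^{4/5}$ of the $x_i$.

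\begin{lemma}\label{lem:V2}
Every cluster $I$ satisfies $\sigma^2\ge c|I|^3$. If there is a cluster, then $\sigma\ge cW$.
\end{lemma}

\begin{proof}
Let $I$ be a cluster of scale $h$, and put $r=|I|$ and $x_0=\min_{i\in I}x_i$.

For the first claim take $\tau$ with $e^{x_0-\tau}\in[1/4,1/2]$. Each row of $I$ has length $1$ with probability at least $c$. So the number $R$ of all rows of length $1$ satisfies $\E(R^3-R)\ge cr^3$. These rows are consecutive in the ranking, and their values $G_i$ form an arithmetic progression with difference $1$. Hence they contribute at least $(R^3-R)/12$ to the sum in \eqref{eq:variance}.

Now suppose $W=r^{5/4}h$, and let $r_0$ be a large absolute constant. If $r<r_0$, then $W\le Ch\le C\sigma$ by Lemma \ref{lem:V1}. If $h\le4r^{1/4}$, then $W^2\le16r^3\le C\sigma^2$. So assume $r\ge r_0$ and
\[
d_0:=r^{1/4}/h<1/4,\qquad\text{and put}\quad P=(Wd_0)^{4/5}=r^{6/5}.
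\]
The rows in an interval of length $d\in[d_0,1]$ inside $[x_0-1,\infty)$ have $\la_i\ge h^2/e\ge d^{-2}$. If there are at least two, they form a cluster of scale $1/d$. Therefore
\begin{equation}\label{eq:count}
\text{such an interval contains at most }(Wd)^{4/5}\text{ of the }x_i.
\end{equation}

\emph{Step 1: a cut with little interaction across it.} We claim that some $x\in[x_0-d_0,x_0)$ satisfies
\begin{equation}\label{eq:U}
U:=\sum_j\frac1{\sinh|x-x_j|}\le\frac{CP\log P}{d_0}\le Cr^{19/20}h\log r .
\end{equation}
Choose $x$ uniformly at random. By \eqref{eq:count}, at most $3P$ of the $x_j$ can come within $d_0$ of $x$. With probability at least $1/2$, none comes within $d_0/(12P)$. The sum of $1/|x-x_j|$ over the points at distance between $d_0/(12P)$ and $d_0$ has mean at most $6P\log(12P)/d_0$. So for some $x$, the points within $d_0$ contribute at most $CP\log P/d_0$ to $U$. The points at distance between $d_0$ and $1/4$ contribute at most $CP/d_0$, by \eqref{eq:count} and a dyadic decomposition. The remaining points contribute at most $CW^{4/5}\le CP/d_0$. This proves \eqref{eq:U}.

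Let $A=\{i:x_i>x\}$, which contains $I$. For $i\in A$ and $j\notin A$, \eqref{eq:phi} gives
\[
\phi(\la_i,\la_j)\le\frac1{4\sinh^2((x_i-x_j)/2)}\le\frac1{\sinh(x_i-x)\sinh(x-x_j)}.
\]
By Proposition \ref{prop:variance}, at every time
\begin{equation}\label{eq:flux}
\E\sum_{i\in A,\,j\notin A}|\psi_{ij}|\le U^2\le Cr^{19/10}h^2\log^2r .
\end{equation}

\emph{Step 2: positions of the rows.} Fix $\tau$ with $\mu:=e^{x_0-\tau}\in[h^2/4,h^2/2]$. Call a row $i\in I$ \emph{good} if $|L_i-\mu|\le5h$. For $i\in I$ we have $|\E L_i-\mu|\le h$ and $\Var L_i\le h^2$, so $i$ is good with probability at least $15/16$. Hence with probability at least $7/8$ there are at least $r/2$ good rows. Since $h$ is large, good rows have lengths in $[h^2/8,h^2]$, and any two of them have $|\psi_{ij}|\ge ch^2$.

Next let $B=\{i\in A:L_i\le\mu+5h\}$. At most $2P$ rows of $A$ have $x_i\le x_0+d_0$. If $d=x_i-x_0>d_0$, then $\E L_i-\mu=\mu(e^d-1)\ge10h$, and Chebyshev's inequality gives
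\[
\Pr(i\in B)\le\frac4{h^2\sinh^2(d/2)}\le\frac C{h^2d_0\sinh(x_i-x)}.
\]
Therefore $\E|B|\le2P+CU/(h^2d_0)\le CP$.

\emph{Step 3: Cauchy-Schwarz.} By Markov's inequality, with probability at least $5/8$ three things hold: there are at least $r/2$ good rows, $|B|\le CP$, and the sum in \eqref{eq:flux} is at most $8U^2$. On this event take the $\lfloor r/4\rfloor$th good row from the back. Let $J$ consist of it and all rows of $A$ behind it, so that $J\subset B$.

By antisymmetry, $\sum_{i\in J}G_i=\sum_{i\in J,\,j\notin J}\psi_{ij}$. All terms with $j\in A$ are nonpositive, and at least $cr^2$ of them involve two good rows. Hence
\[
\sum_{i\in J}G_i\le-cr^2h^2+8U^2\le-\tfrac c2r^2h^2
\]
if $r_0$ is large enough. Consequently
\[
\sum_{i:\,L_i>0}\frac{G_i^2}{L_i}\ge\frac{(\sum_{i\in J}G_i)^2}{\sum_{i\in J}L_i}\ge\frac{cr^4h^4}{Ph^2}=cr^{14/5}h^2\ge cW^2 .
\]
The allowed times $\tau$ form an interval of length $\log2$, so \eqref{eq:variance} finishes the proof.
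\end{proof}

\subsection{The Gaussian case.}

\begin{prop}\label{prop:cumulants}
Suppose $\sigma\ge1$. For every row $i$ and every $H\ge1$,
\begin{equation}\label{eq:row}
\sum_{j\ne i:\ m_{ij}\le H}\|X_{ij}\|_2\le C\sigma^{4/5}H^{1/5}.
\end{equation}
For $p\ge20$, the $p$th cumulant satisfies
\begin{equation}\label{eq:cum}
|\cum_p(X_\la^*)|\le C_p(\sm_\la/\sigma_\la)^{p/10}.
\end{equation}
Consequently $X_\la^*$ converges to a standard Gaussian whenever $\sm_\la/\sigma_\la\to0$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:V1} and \ref{lem:V2}, both $W$ and $\sm_\la$ are at most $C\sigma$. For $h\ge1$ let $N_i(h)=\#\{j\ne i:m_{ij}\ge h\}$. If $m_{ij}\ge h$, then $\la_i,\la_j\ge h^2$ and $|x_i-x_j|\le1/h$ by Lemma \ref{lem:two}. So the rows counted by $N_i(h)$ lie in two clusters of scale $h$. Together with Lemma \ref{lem:V1}, this gives
\begin{equation}\label{eq:N}
N_i(h)\le C(\sigma/h)^{4/5},\qquad\sum_iN_i(h)\le C(\sigma/h)^2 .
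\end{equation}
By \eqref{eq:m} and \eqref{eq:Lp}, $\|X_{ij}\|_p\le C_p\tilde m_{ij}$, where
\[
\tilde m_{ij}=m_{ij}\,1_{\{m_{ij}\ge1\}}+e^{-|x_i-x_j|/p}\quad(i\ne j),\qquad\tilde m_{ii}=0 .
\]
Put $d_i=\min_{j\ne i}|x_i-x_j|$. Then
\begin{equation}\label{eq:parts}
\sum_{j:\,1\le m_{ij}\le H}m_{ij}\le N_i(1)+\int_1^HN_i(h)\,dh,\qquad\sum_{j\ne i}e^{-|x_i-x_j|/p}\le C_p\sigma^{4/5}e^{-d_i/p},
\end{equation}
the second because unit intervals contain at most $W^{4/5}$ points. With $p=2$, this and \eqref{eq:N} give \eqref{eq:row}.

Now let $p\ge20$ and $S_i=\sum_j\tilde m_{ij}$. For $h\le1+\max m_{ij}$, \eqref{eq:N} gives
\[
\Big(\sum_iN_i(h)^p\Big)^{1/p}\le C(\sigma/h)^{4/5+6/(5p)}\le C(\sigma/h)^{9/10}.
\]
Also $\sum_ie^{-d_i}\le C\sum_{i<j}m_{ij}\le C\sigma^2$. So \eqref{eq:parts} and Minkowski's inequality yield
\begin{equation}\label{eq:S}
\Big(\sum_iS_i^p\Big)^{1/p}\le C_p\big(\sigma^{9/10}\sm_\la^{1/10}+\sigma^{4/5+2/p}\big)\le C_p\sigma^{9/10}\sm_\la^{1/10}.
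\end{equation}

Expand $\cum_p(X)$ as a sum of joint cumulants $\cum(X_{i_1j_1},\dots,X_{i_pj_p})$. By independence of the rows, a term vanishes unless the edges $i_lj_l$ form a connected multigraph. By H\"older's inequality, each term is at most $C_p\prod_l\tilde m_{i_lj_l}$ in absolute value. Every connected multigraph with $p$ edges is a homomorphic image of a tree with $p$ edges. For each such tree $\mathsf T$ we have Sidorenko's inequality \cite{Sid}
\[
\sum_{\varphi}\ \prod_{uv\in\mathsf T}\tilde m_{\varphi(u)\varphi(v)}\le\sum_iS_i^p ,
\]
where $\varphi$ runs over maps from the vertices of $\mathsf T$ to rows. Indeed, let $\varphi$ be the stationary $\mathsf T$-indexed Markov chain with transition probabilities $\tilde m_{ij}/S_i$. The left side equals $(\sum_iS_i)\,\E\prod_vS_{\varphi(v)}^{\deg v-1}$, and H\"older's inequality applies because the exponents add up to $p-1$.

Now \eqref{eq:S} gives \eqref{eq:cum}. The last assertion follows from Proposition \ref{prop:janson}, since $\sm_\la\ge1$ forces $\sigma_\la\to\infty$.
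\end{proof}

\subsection{The general case.}

\begin{proof}[Proof of Theorem \ref{thm:subseq}]
We may pass to subsequences freely.

\emph{Step 1: the heavy rows.} List the pairs of rows in order of decreasing $m_{ij}$. By Lemma \ref{lem:V1}, the $l$th value is at most $C\sigma/\sqrt l$. By a diagonal argument we may assume that, for each $l$, this value divided by $\sigma$ converges, and that the relative order of the rows in the first $l$ pairs is eventually constant. Call a row \emph{heavy} if it belongs to a pair for which the limit is positive. Thus a heavy row $u$ is really a sequence of rows, one in each partition, and there are at most countably many of them.

We may also assume that for heavy $u\ne v$ the limits
\[
w_{uv}=\lim m_{uv}/\sigma,\qquad\kappa_u=\lim\sigma^2/\la_u,\qquad\lim\sigma\log(\la_u/\la_v)\in[-\infty,\infty]
\]
exist. By \eqref{eq:phi} each $\kappa_u$ is finite, and by Lemma \ref{lem:V1} we have $\sum w_{uv}^2<\infty$. For each $\eta>0$, eventually every pair with $m_{ij}\ge\eta\sigma$ is one of the finitely many heavy pairs with $w_{uv}\ge\eta$.

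By \eqref{eq:m}, $w_{uv}>0$ if and only if the third limit is finite. This partitions the heavy rows into \emph{classes}, each with at least two elements. Within a class, $\kappa_u=\kappa$ is constant, the third limit has the form $\delta_u-\delta_v$, and
\begin{equation}\label{eq:w}
1/w_{uv}\asymp|\delta_u-\delta_v|+\sqrt\kappa .
\end{equation}
Since $w_{uv}$ is finite, the parameters of any finite set of two or more rows in a class are admissible. Since $\sum w_{uv}^2<\infty$, a bounded interval contains only finitely many $\delta_u$ from a class. So we may index each class, in row order, by an interval of $\Z$, possibly an infinite one.

\emph{Step 2: separating finitely many heavy rows.} For a finite set $A$ of heavy rows write
\begin{equation}\label{eq:split}
X=\sum_{\cC}X_{A\cap\cC}+X_{A^c}+\Xi_A,
\end{equation}
where $\cC$ runs over the classes, $A^c$ is the set of all other rows, and $\Xi_A$ collects the remaining $X_{ij}$. The terms other than $\Xi_A$ are independent. We claim that
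\begin{equation}\label{eq:Xi}
\limsup\frac{\Var\Xi_A}{\sigma^2}\le C\Psi(A),\qquad\Psi(A):=\sum_u\Big(\sum_{v:\ |\{u,v\}\cap A|=1}w_{uv}\Big)^2 .
\end{equation}
Fix $\eta>0$. The heavy pairs in $\Xi_A$ with $w_{uv}\ge\eta$ are finite in number, and each has exactly one end in $A$. Disjoint pairs are independent. So by \eqref{eq:Lp}, their sum has variance at most $(C\Psi(A)+o(1))\sigma^2$. By \eqref{eq:row}, the sum over the other pairs in $\Xi_A$ eventually has $L^2$ norm at most $C|A|\eta^{1/5}\sigma$. Letting $\eta\to0$ proves \eqref{eq:Xi}.

\emph{Step 3: choosing $A$.} We claim that for every $\eps>0$ there is a finite $A$ which contains all pairs with $w_{uv}\ge\eps$ and makes the right side of \eqref{eq:Xi} less than $\eps^2$. Only finitely many classes contain such pairs. Include the finite ones among them in full, which contributes nothing to $\Psi$. From each infinite one include a long interval. It suffices to show that a cut between positions $l$ and $l+1$ of an infinite class contributes $o(1)$ to $\Psi$ as $|l|\to\infty$. In this step constants may depend on the class.

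Put $a_y=1/(1+\delta_y-\delta_{y+1})$. By \eqref{eq:w}, $a\in\ell^2$. In particular, all but finitely many gaps $\delta_y-\delta_{y+1}$ exceed $1$. Hence for $u<v$,
\[
w_{uv}\le\frac C{1+\delta_u-\delta_v}\le\frac C{\sum_{u\le y<v}a_y^{-1}}\le\frac C{(v-u)^2}\sum_{u\le y<v}a_y .
\]
Summing over the rows on the other side of the cut, we get for every $u$ in the class
\[
\sum_{v\text{ across the cut from }u}w_{uv}\le C\sum_y\frac{a_y}{1+|u-l|+|y-l|}=:C(\mathsf H_la)_u .
\]
By Hilbert's inequality the operators $\mathsf H_l$ are bounded on $\ell^2$, uniformly in $l$. They tend to zero on each finitely supported sequence as $|l|\to\infty$. Therefore $\|\mathsf H_la\|_2\to0$, which proves the claim.

\emph{Step 4: the limit.} Take $A$ as in Step 3, with at least two rows from every class that it meets. Center the terms of \eqref{eq:split} and divide by $\sigma$. By Propositions \ref{prop:rows} and \ref{prop:cluster}, the terms $X_{A\cap\cC}$ converge, together with their variances, to independent variables $Y_\cC-\E Y_\cC$, where each $Y_\cC$ is some $Y_{\delta,\kappa}$. The term $\Xi_A$ eventually has $L^2$ norm at most $\eps$. So along a subsequence the standard deviation of $X_{A^c}/\sigma$ converges to some $s$, and
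\[
s^2+\sum_\cC\Var Y_\cC=1+O(\eps).
\]

The partition formed by the rows of $A^c$ eventually has $\sm\le C\eps\sigma$. If $s>\sqrt\eps$, Proposition \ref{prop:cumulants} applied to this partition shows that the centered $X_{A^c}/\sigma$ is eventually close to $N(0,s^2)$. The error in the L\'evy metric tends to $0$ with $\eps$. If $s\le\sqrt\eps$ the same is true, because both laws are close to the point mass at $0$.

Hence $Z$ is a limit, as $\eps\to0$, of sums $\sum_\cC(Y_\cC-\E Y_\cC)+N(0,s^2)$ of independent variables, with variance tending to $1$. A Gaussian is itself a limit of centered sums of independent exponential variables. So the law of $Z$ lies in $\overline\cY$.

\emph{Step 5: the non-Gaussian case.} If $\liminf\sm_\la/\sigma>0$, there is at least one class $\cC$. If $\cC$ is finite, take $A=\cC$, so that $\Psi(A)=0$. By \eqref{eq:split} and \eqref{eq:Xi}, $Z$ has the independent summand $Y_\cC$, which is nonconstant and bounded below. By Cram\'er's decomposition theorem $Z$ is not Gaussian.

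If $\cC$ is infinite, choose $R>2\kappa$ disjoint pairs $u_lv_l$ in it, and let $A$ be their union. By \eqref{eq:row}, $\E X-\E X_{A^c}\le C_A\sigma$ for a constant $C_A$. Since all $X_{ij}$ are nonnegative,
\[
\E[X^*_\la\mid\omega_u,\ u\in A]\ge\sum_{l=1}^RX_{u_lv_l}/\sigma-C_A .
\]
Apply Jensen's inequality and pass to the limit, which is allowed because second moments are bounded. With independent variables $Y_l$ of the form \eqref{eq:r=2}, we obtain
\[
\E(Z-t)_+\ge\E\Big(\sum_lY_l-C_A-t\Big)_+\ge\prod_l\Pr\Big(Y_l>\frac{t+C_A+1}R\Big)=e^{-\kappa t^2/R-O(t)}
\]
as $t\to\infty$. A standard Gaussian has $\E(Z-t)_+\le e^{-t^2/2}$ for $t\ge0$, so $Z$ is not one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:lc}, all laws in $\cY$ are log-concave. Log-concave laws with mean $0$ and variance $1$ have uniformly exponential tails. So every law in $\overline\cY$ is log-concave with variance $1$, and has a log-concave density. In particular, weak convergence to such a law implies convergence in $D$.

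If \eqref{eq:main} failed, its left side would stay above some $\eps>0$ along a subsequence. By tightness, $X_\la^*$ would converge along a further subsequence. The limit lies in $\overline\cY$ by Theorem \ref{thm:subseq}, a contradiction. For \eqref{eq:approx}, take $Y\in\cY$ with $D(X_\la^*,Y)\le\eps$ and put
\[
a_d=\Pr\big(\sn(\la)-\E X_\la-\sigma_\la Y\in(d-1,d]\big)\sum_{d'}b_{d'}.
\]
The masses of consecutive unit intervals under a log-concave law form a log-concave sequence without internal zeros.

It remains to realize every law in $\cY$ as a limit, since a diagonal argument then gives all of $\overline\cY$. Let $(\delta^{(l)},\kappa_l)$, $l=1,\dots,L$, be admissible, normalized so that the last entry of each $\delta^{(l)}$ is $0$. As $s\to\infty$, let $\la$ have the parts
\[
\left\lceil\frac{s^2\exp(\delta^{(l)}_i/s)}{\kappa_l+ls^{-1/2}}\right\rceil\qquad\text{for all }l\text{ and }i .
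\]
The $L$ groups of rows are independent, and each satisfies the hypotheses of Proposition \ref{prop:cluster}. For rows in different groups $s|x_i-x_j|\to\infty$, so $\|X_{ij}\|_2=o(s)$ by Lemma \ref{lem:two}. Hence $X_\la/s$ converges, with its first two moments, to a sum of independent variables $Y_{\delta^{(l)},\kappa_l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Sufficiency is Proposition \ref{prop:cumulants}. Conversely, suppose $X_\la^*$ converges to a standard Gaussian. It takes values in a translate of $\sigma_\la^{-1}\Z$, so $\sigma_\la\to\infty$. If $\sm_\la/\sigma_\la$ did not tend to $0$, a subsequence would contradict Theorem \ref{thm:subseq}.

For the last assertion, note that $\sm_\la\le2\sqrt{\la_2}$. The numbers $x_2,\dots,x_k$ lie in $[0,\log\la_2]$, so for $k$ large compared with $\log(2\la_2)$ some cluster of scale $1$ has at least $(k-1)/(1+\log\la_2)$ rows. Lemma \ref{lem:V2} then gives $\sigma_\la^2\ge ck^3/\log^3(2\la_2)$, and so $\sm_\la/\sigma_\la\to0$.
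\end{proof}

\end{document}
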